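\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{{\mathbf R}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\p}{\partial}
\newcommand{\oX}{{\overline X}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Semigeostrophic vortex filaments move by binormal curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how a filament of potential vorticity moves in the three-dimensional semigeostrophic model, and prove that every weak solution starting near the filament follows it. This is the semigeostrophic counterpart of the vortex filament conjecture. No symmetry is imposed, and concentration is assumed only at the initial time. The filaments concerned are those which are nested in the sense of Chiappori, McCann and Pass.

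More precisely, let the fluid fill a smooth uniformly convex domain. We show that the optimal surplus for transporting its volume onto a nested curve is an anisotropic length, and that the curve moves by the associated binormal curvature flow. This quasilinear Schr\"odinger equation degenerates at the ends of the curve. We solve it locally in time for smooth curves which are nowhere horizontal. While the curve stays strictly nested, each measure-valued solution starting at $W_1$-distance $\epsilon$ from it has wind and temperature within $O(\epsilon^{1/2})$ of those of the filament in $L^2$, and smooth observables within $O(\epsilon)$. Both rates are optimal. A support starting within $\epsilon$ of the curve stays within $O(\epsilon^{1/12})$. In a circular cylinder the law of motion is the linear Schr\"odinger equation, and small filaments exist and are unique for all time.
\end{abstract}

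\section{Introduction}

In the semigeostrophic model of large scale atmospheric and oceanic flow, the state of a fluid filling $X\subset\R^3$ is a probability measure $\nu$ on a second copy of $\R^3$, often called the potential vorticity. The optimal map carrying the volume of $X$ onto $\nu$ encodes the wind and the temperature, and it also determines the velocity with which $\nu$ moves. This formulation grew out of work by Hoskins \cite{Hoskins} and by Cullen and Purser \cite{CP}; see \cite{Cullen} for an account. Weak solutions were constructed by Benamou and Brenier \cite{BB}, and they exist for all compactly supported initial measures \cite{Loeper,AG,FT15}.

Beyond existence, the theory has concentrated on two extremes. When $\nu$ has a density which is locally bounded above and below, Monge-Amp\`ere regularity applies \cite{ACDF,CGLWZ}. There H\"older continuous periodic solutions are unique \cite{Loeper}, and weak-strong uniqueness holds if the strong solution has uniformly convex potentials \cite{FT17}. When $\nu$ consists of finitely many atoms, these move by an ordinary differential equation \cite{BEPW}.

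Between the extremes lie measures carried by curves and surfaces. When Chiappori, McCann and Pass \cite{CMP} developed their theory of transport onto one-dimensional targets, they named semigeostrophic sheets and filaments as a prospective application. As far as we know it has not been carried out. One would like to know by what law a filament moves, whether this law can be solved, and whether thin tubes obey it.

For the Euler equations the last question is the vortex filament conjecture, which predicts motion by binormal curvature and goes back to Da Rios \cite{DaRios}. Solutions with this behaviour have been constructed for special curves such as helices \cite{DDMW}. For general curves, Jerrard and Seis \cite{JSeis} derived the law under the hypothesis that the vorticity remains concentrated. The difficulty is to prove that it does. The same difficulty is present in the semigeostrophic model. A tube of radius $\epsilon$ turns over about $1/\epsilon$ times per unit time, and the constants in the known stability estimates blow up as $\epsilon\to0$.

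This paper answers all three questions for strictly nested filaments. Nestedness means that the planes normal to the curve, each placed so as to divide the mass in the correct ratio, do not cross inside $X$. We show that the transport surplus is then a weighted anisotropic length of the curve, which generates a local law of motion. For instance, if $X$ is the unit ball and the height $z$ has the same distribution along the filament as in the ball, then in a rotating frame the filament has normal velocity
\begin{equation}\label{ball}
\frac{1-z^2}{4}\,\kappa\,\mathbf B-z\,e_3\times\mathbf T .
\end{equation}
Here $\kappa$, $\mathbf T$ and $\mathbf B$ are its curvature, tangent and binormal. We solve the law of motion in every smooth uniformly convex $X$. Our main results, Theorems \ref{T:main} and \ref{T:support}, state that every weak solution which starts near such a filament stays near it, both in mean and in support. Nothing is assumed about the internal structure of the tube. In particular, we obtain weak-strong uniqueness for smooth flows whose potential has a Hessian of rank one.

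The stability proof uses a modulated energy, in the tradition of Dafermos \cite{Dafermos} and Brenier \cite{Brenier00}; Jerrard and Smets \cite{JSmets} used one to compare weak and smooth binormal flows. The main new step is to show that this energy is coercive, although the dual potential has a conical singularity along the curve. We do so by testing optimality against couplings built from nested families of planes.

The next section fixes notation and recalls what we need about weak solutions. Section \ref{S:static} treats transport onto a fixed curve. In Section \ref{S:motion} we derive the law of motion, show that it is valid exactly as long as nestedness persists, and solve it. Section \ref{S:examples} gives examples. Stability is proved in Section \ref{S:stability}, and confinement of the support in Section \ref{S:support}. An appendix confirms the suspicion, voiced in \cite{CMP}, that continuity of the optimal map forces nestedness, provided the relevant level sets are connected.

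Physically, then, nestedness expresses the absence of fronts. We do not describe what happens once a front has formed, and our results are local in time except in cylinders. They make no claim about the Euler equations. For sheets we only observe that the corresponding law is linearly ill-posed.

\section{Setting and background results}

Write points of physical space as $x=(w,x_3)$ with $w\in\R^2$. We identify $\R^2$ with the horizontal plane, denote horizontal parts by a subscript $h$, and set $Jy=e_3\times y$. Unless stated otherwise, $X\subset\R^3$ is bounded, open and convex, with a $C^\infty$ boundary of positive curvature. Its uniform probability measure is $\mu$. Translating $x$ and $y$ together is a symmetry of the model, so we assume $\int x\,d\mu=0$.

For a compactly supported probability measure $\nu$ on $\R^3$, let
\[
MK(\nu):=\max\{\E[x\cdot y] \mid x \text{ has law }\mu,\ y\text{ has law }\nu\}.
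\]
By Brenier's theorem \cite{Brenier91} the optimal joint law is unique, and under it $y=Du(x)$ for a convex Lipschitz function $u$. Let $\bar x(y):=\E[x\mid y]$. A \emph{weak solution} of the semigeostrophic equations is a weakly continuous family $\nu_t$, with supports bounded on bounded time intervals, which satisfies
\begin{equation}\label{SG}
\p_t\nu_t+\dv\big(\nu_t\,J(y-\bar x_t(y))\big)=0
\end{equation}
in distributions. This is the definition of Loeper \cite{Loeper}, who proved that a global weak solution exists for each compactly supported $\nu_0$.

We write $W_p$ for the Wasserstein distances, $A\lesssim B$ for $A\le CB$, and $A\approx B$ if $A\lesssim B\lesssim A$.

\begin{lemma}[Particle paths and energy]\label{L:paths}
Each weak solution is the law at time $t$ of a random Lipschitz path $y_t$ satisfying $\dot y_t=J(y_t-\bar x_t(y_t))$ for a.e.\ $t$. Its height is constant, and $|y_t|\le|y_0|+Ct$. Moreover, for a.e.\ $t$,
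\begin{equation}\label{energy}
\frac d{dt}MK(\nu_t)=\E[\bar x_t(y_t)\cdot Jy_t]=\frac12\frac d{dt}\E|y_t|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The superposition principle \cite[Theorem 8.2.1]{AGS} represents a weakly continuous solution of a continuity equation with bounded Borel velocity by a measure on its integral curves. The second equality in \eqref{energy} and the bounds on the path follow from the antisymmetry of $J$ and from $Je_3=0$.

Draw $x_t$ from the optimal coupling given $y_t$, independently of everything else. Then
\[
MK(\nu_{t'})-MK(\nu_t)\ge \E[x_t\cdot(y_{t'}-y_t)]=\E[\bar x_t(y_t)\cdot(y_{t'}-y_t)] .
\]
The function $t\mapsto MK(\nu_t)$ is Lipschitz. Letting $t'\to t$ from both sides gives the first equality.
\end{proof}

\section{Transportation onto a curve}\label{S:static}

Set $\rho(z):=z(1-z)$. Fix a probability density $g$ on $[0,1]$ such that $g/\rho$ is smooth and positive on $[0,1]$, and let $G(z)=\int_0^zg$. A \emph{filament} is a measure
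\[
\bar\nu=\Gamma_\#(g\,dz),\qquad \Gamma(z)=(\gamma(z),z),\qquad \gamma\in C^\infty([0,1];\R^2).
\]
The range of heights is only a normalization, since we may translate $y_3$ and substitute $(\lambda x_3,y_3/\lambda)$ for $(x_3,y_3)$. The density $g$ vanishes at the same rate as the area of a section of $X$ near a supporting plane, which will make the optimal map smooth on $\oX$. We record Hardy's inequality in the form
\begin{equation}\label{hardy}
\int_0^1|f|^2dz\lesssim\int_0^1\rho^2|f'|^2dz\qquad\text{if }\int_0^1fg\,dz=0 .
\end{equation}

Transporting $\mu$ onto $\bar\nu$ is the problem of \cite{CMP} with surplus $x\cdot\Gamma(z)$. The candidates for the level sets of the optimal map are the sections of $X$ by planes normal to $\Gamma'(z)$. We study these first.

\subsection{Plane sections}

Given $z\in[0,1]$ and $q\in\R^2$, put $p=(q,1)$. Choose $k(z,q)$ so that the cap
\[
X_\le(z,q):=\{x\in X\mid p\cdot x\le k(z,q)\}
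\]
has mass $G(z)$, using the supporting planes when $z\in\{0,1\}$. Let $\Omega(z,q)\subset\R^2$ be the horizontal projection of the section $\oX\cap\{p\cdot x=k\}$, and let $c(z,q)$ be its centroid. Define
\[
m(z,q):=\int_{X_\le(z,q)}x\,d\mu,\qquad h(z,q):=-p\cdot m(z,q).
\]
The cutting plane is the graph $x_3=k-q\cdot w$. Varying $q$ at fixed volume gives
\begin{equation}\label{dupin}
D_qk=c,\qquad D_qh=-m_h,\qquad D^2_qh=\frac1{|X|}\int_\Omega(w-c)\otimes(w-c)\,dw .
\end{equation}
These are Dupin's formulas for floating bodies \cite{Dupin}. The function $h$ is a support function of a section of the lift zonoid of $\mu$ \cite{KM}.

\begin{lemma}[Sections near the poles]\label{L:caps}
The functions $k$, $c$, $m/\rho^2$ and $H:=h/\rho^2$ are smooth on $[0,1]\times\R^2$, with $\p_zk>0$ and $D^2_qH>0$. For $0<z<1$ and $q$ in a bounded set, the sets $(\Omega-c)/\sqrt\rho$ are uniformly smooth convex domains with inradius and diameter $\approx1$. They depend smoothly on $q$, uniformly in $z$.
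\end{lemma}

\begin{proof}
For $0<z<1$ the plane meets $\p X$ transversally, so only the ends need attention. Since $\int x\,d\mu=0$, the two ends are alike, and we consider $z=0$.

Let $x_0(q)$ minimize $p\cdot x$ on $\oX$, and set $d=k-p\cdot x_0$. Near $x_0$ the boundary is a graph over $w$, on which $p\cdot x$ has a non-degenerate minimum. By the Morse lemma with parameters, $\Omega$ is the image of the disc of radius $\sqrt d$ under a diffeomorphism depending smoothly on $q$. The average over $\Omega$ of a smooth function of $(w,d,q)$ is therefore a smooth even function of $\sqrt d$, and hence smooth in $(d,q)$.

It follows that $c$ and $|\Omega|/d>0$ are smooth in $(d,q)$. So is $d^{-2}$ times the last integral in \eqref{dupin}, and this matrix is positive definite at $d=0$. Integrating in $d$ shows that $m/d^2$ and $\mu[X_\le]/d^2>0$ are smooth. Finally $G/z^2$ is smooth and positive. Taking square roots in $\mu[X_\le]=G(z)$ shows that $d/z$ is a smooth positive function of $(z,q)$. All the assertions follow.
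\end{proof}

\subsection{Nested filaments and their length}

Let $q(z)$ be bounded, and locally Lipschitz in $(0,1)$. For $x=(w,x_3)\in\oX$ set
\begin{equation}\label{speed}
f_x(z):=k(z,q(z))-q(z)\cdot w-x_3,\qquad V(w,z):=f_x'(z)=\p_zk+q'\cdot(c-w).
\end{equation}
Thus $V$ is the vertical speed of the plane. Suppose $V$ has a positive lower bound for $w\in\Omega(z,q(z))$. Then $f_x$ increases strictly near each of its zeros, so the caps $X_\le(z,q(z))$ increase with $z$. This is the dynamic criterion of \cite[\S5]{CMP}.

Whenever the caps increase, $\zeta(x):=\inf\{z\mid x\in X_\le(z,q(z))\}$ pushes $\mu$ forward to $g\,dz$. The conditional law $\mu_z$ of $\mu$ given $\zeta=z$ then has barycentre
\begin{equation}\label{bary}
b(z)=\frac1{g(z)}\frac d{dz}m(z,q(z)).
\end{equation}

\begin{definition}[Nested filaments]
Take $q=\gamma'$, and write $\Omega_z=\Omega(z,\gamma'(z))$ and $k(z)=k(z,\gamma'(z))$. The filament is \emph{weakly nested} if the caps $X_\le(z,\gamma'(z))$ increase with $z$. It is \emph{strictly nested} if $V(w,z)>0$ for all $z\in[0,1]$ and $w\in\Omega_z$.
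\end{definition}

Nestedness in the sense of \cite{CMP} lies between these two conditions. By \eqref{speed}, filaments which are $C^2$-close to a straight one are strictly nested.

\begin{proposition}[The surplus of a nested filament is a length]\label{P:length}
Every filament satisfies
\[
MK(\bar\nu)\le\cL(\gamma):=\int_0^1h(z,\gamma'(z))\,dz .
\]
Equality holds if and only if it is weakly nested, and then $\Gamma\circ\zeta$ is the optimal map.
\end{proposition}

\begin{proof}
Since $\E x=0$, every coupling of $\mu$ with $g\,dz$ satisfies
\begin{equation}\label{layer}
\E[x\cdot\Gamma(z)]=-\int_0^1\Gamma'(s)\cdot\E[x1_{z\le s}]\,ds .
\end{equation}
The event $z\le s$ has probability $G(s)$. Hence $-\Gamma'(s)\cdot\E[x1_{z\le s}]\le h(s,\gamma'(s))$, with equality exactly when this event coincides a.s.\ with $x\in X_\le(s,\gamma'(s))$. Equality for a.e.\ $s$ forces the caps to increase, because they vary continuously. Conversely, if they increase then $z=\zeta(x)$ gives equality.
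\end{proof}

Now let the filament be strictly nested. For $x\in\oX$ we have $f_x(0)\le0\le f_x(1)$, so $f_x$ has exactly one zero $\zeta(x)$. This zero is simple, so $\zeta\in C^\infty(\oX)$. Choose $\bar v$ with $\bar v'=k$, and set $\bar u(x)=x\cdot\Gamma(\zeta(x))-\bar v(\zeta(x))$. By compactness,
\begin{equation}\label{beta}
\beta(x,z):=\bar u(x)+\bar v(z)-x\cdot\Gamma(z)=\int_{\zeta(x)}^zf_x(s)\,ds\approx|z-\zeta(x)|^2 .
\end{equation}
Thus $\bar u$ is convex, smooth on $\oX$ and affine on each section, with $D\bar u=\Gamma\circ\zeta$ and $D^2\bar u=\Gamma'\otimes\Gamma'/V$.

In the coordinates $x=(w,k(s)-\gamma'(s)\cdot w)$ we have $d\mu=|X|^{-1}V\,dw\,ds$. So $\mu_s$ has a density on $\Omega_s$ which is proportional to $V$, and hence comparable to a constant. By Lemma \ref{L:caps}, $b$ is smooth on $[0,1]$ and
\begin{equation}\label{round}
\Omega_s\text{ lies between two discs centred at $b_h(s)$ with radii}\approx\sqrt{\rho(s)} .
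\end{equation}
Consequently, for all $x\in\oX$ and $z\in[0,1]$,
\begin{equation}\label{reach}
|x-b(z)|\lesssim\sqrt{\rho(z)}+\sqrt{|z-\zeta(x)|} .
\end{equation}

\section{Motion of nested filaments}\label{S:motion}

Since heights are conserved, we keep $g$ fixed and let $\gamma$ depend on time. By \eqref{dupin} and \eqref{bary}, the velocity $J(\Gamma-b)$ leads to the equation
\begin{equation}\label{flow}
\p_t\gamma=J\Big(\gamma+\frac1g\,\p_z\big[D_qh(z,\gamma')\big]\Big).
\end{equation}

\begin{theorem}[Law of motion]\label{T:law}
Let $\gamma\in C^\infty([0,T]\times[0,1];\R^2)$ define filaments $\bar\nu_t$.

(a) If all of them are weakly nested, then $\bar\nu_t$ is a weak solution of \eqref{SG} if and only if $\gamma$ solves \eqref{flow}.

(b) If $\gamma$ solves \eqref{flow}, $\bar\nu_t$ solves \eqref{SG} and $\bar\nu_0$ is weakly nested, then every $\bar\nu_t$ is weakly nested.
\end{theorem}

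\begin{proof}
(a) Proposition \ref{P:length} gives $\bar x(\Gamma(z))=b(z)$. So \eqref{SG} says that $\int D\phi(\Gamma)\cdot[\p_t\Gamma-J(\Gamma-b)]g\,dz=0$ for all test functions $\phi$. The bracket is horizontal, and the horizontal part of $D\phi(\Gamma(z))$ is an arbitrary smooth function of $z$.

(b) Equation \eqref{flow} conserves $\frac12\int|\Gamma|^2g\,dz-\cL(\gamma)$, since the derivative of this quantity is $\int\p_t\gamma\cdot(g\gamma+\p_z[D_qh])\,dz=0$. Comparison with \eqref{energy} shows that $\cL-MK$ is constant. Now apply Proposition \ref{P:length}.
\end{proof}

\begin{theorem}[Solvability of the law of motion]\label{T:exist}
For each $\gamma_0\in C^\infty([0,1];\R^2)$ there is $T>0$ such that \eqref{flow} has a unique solution in $C^\infty([0,T]\times[0,1];\R^2)$ starting from $\gamma_0$. If $\gamma_0$ is strictly nested, the solution remains so for a positive time.
\end{theorem}

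No boundary or compatibility conditions are needed. The proof estimates time derivatives only, and then recovers spatial regularity from the equation, as Dafermos and Hrusa \cite{DH} did for hyperbolic problems.

\begin{proof}
\emph{Step 1: integral form.} Write $\gamma=e^{tJ}\hat\gamma$, $q=\hat\gamma'$ and $\hat H(t,z,q)=H(z,e^{tJ}q)$. Then \eqref{flow} becomes $g\,\p_t\hat\gamma=J\p_z[\rho^2D_q\hat H]$. For $f$ with $\int fg=0$, define
\[
Sf'(z):=-\rho(z)^{-2}\int_0^zgf=\rho(z)^{-2}\int_z^1gf .
\]
The equation is equivalent to the constancy of $\int\hat\gamma g$ together with
\begin{equation}\label{integral}
D_q\hat H(t,z,q)=SJ\p_tq .
\end{equation}
In $\cH:=L^2(\rho^2dz)$ we have $\langle Sf_1',f_2'\rangle=\int gf_1\cdot f_2$, so $S$ is symmetric and positive definite.

Near $z=0$ write $g=z\tilde g$, so that $Sf'(z)=-(1-z)^{-2}\int_0^1\sigma(\tilde gf)(\sigma z)\,d\sigma$. A similar formula holds near $z=1$. Thus $Sf'$ is bounded by $f$ in $L^1$, in $L^\infty$, in the Lipschitz norm and in each $C^r$. With \eqref{hardy}, this shows that $S$ is bounded as a map
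\begin{equation}\label{smoothing}
\cH\to L^1,\qquad L^1\to L^\infty,\qquad L^\infty\to C^{0,1},\qquad C^r\to C^{r+1}.
\end{equation}

\emph{Step 2: approximation.} The operator $g^{-1}\p_z\rho^2$ preserves $C^\infty[0,1]$. So the equation determines a formal Taylor series in $t$ with smooth coefficients. By Borel's lemma, some smooth $q^0$ with $q^0(0)=\gamma_0'$ solves \eqref{integral} to infinite order at $t=0$. We seek $q=q^0+Z$, where
\[
D_Z\Psi(t,z,Z)=SJ\p_tZ,\qquad \Psi:=\hat H(t,z,q^0+Z)-Z\cdot SJ\p_tq^0 .
\]

Let $P$ be the orthogonal projection of $\cH$ onto the functions which are constant on each of $N$ equal subintervals. It is bounded on $L^\infty$ and on $L^1$ uniformly in $N$, because the supremum of $\rho^2$ on each subinterval is comparable to its average. Put $\Psi_N=P\Psi$, averaging at fixed $(t,Z)$. For $|t|,|Z|\le1$, the derivatives of $\Psi_N$ in $(t,Z)$ are bounded and $D^2_Z\Psi_N\gtrsim I$, uniformly in $N$. Since $PSP$ is invertible on the range of $P$, the problem
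\[
D_Z\Psi_N(t,z,Z)=PSJ\p_tZ,\qquad Z=PZ,\qquad Z(0)=0
\]
is an ordinary differential equation. All the derivatives $Z_j:=\p_t^jZ$ vanish at $t=0$. Differentiating $j\ge1$ times gives
\begin{equation}\label{Zj}
AZ_j+Q_j=PSJZ_{j+1},\qquad A:=D^2_Z\Psi_N(t,z,Z).
\end{equation}
Here $Q_j$ is a sum of derivatives of $\Psi_N$ applied to $Z_{j_1},\dots,Z_{j_n}$, with $n\ge0$, $1\le j_i<j$ and $\sum j_i\le j$.

\emph{Step 3: uniform bounds.} We claim the following for each $l\ge6$. If, on an interval $[0,T]\subset[0,1]$, we have $|Z|\le1$ and $|Z_1|,\dots,|Z_{l-3}|\le B$, then $|Z_{l-2}|\le C(l,B)$ there.

Pair \eqref{Zj} with $Z_{j+1}$ in $\cH$. The right side contributes nothing, since $SJ$ is antisymmetric. Integration by parts in time gives
\[
\tfrac12\langle AZ_j,Z_j\rangle+\langle Q_j,Z_j\rangle
=\int_0^t\Big(\tfrac12\langle(\p_tA)Z_j,Z_j\rangle+\langle\p_tQ_j,Z_j\rangle\Big)dt' ,
\]
where $\p_t$ is the total derivative. As $Q_j(0)=0$, we get $\|Z_j\|_\cH^2\lesssim\int_0^t(\|Z_j\|_\cH^2+\|\p_tQ_j\|_\cH^2)$.

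For $j\le l$, the indices in each term of $\p_tQ_j$ are at most $l$, and their sum is at most $l+1<2(l-2)$. So at most one of them exceeds $l-3$. Gronwall's inequality therefore bounds $Z_1,\dots,Z_l$ in $\cH$. By \eqref{smoothing} and \eqref{Zj}, first $Z_{l-2}$ and then $Z_{l-1}$ are bounded in $L^1$. One more application bounds $Z_{l-2}$ in $L^\infty$, which proves the claim.

Take $l=6$ and $B=1$. The bound on $Z_4$ gives $|Z_j|\le Ct$ for $0\le j\le3$. By continuity, the hypotheses of the claim then hold on an interval $[0,T]$ independent of $N$. Taking $l=7,8,\dots$ bounds every $Z_j$ on this same interval.

\emph{Step 4: the limit.} By \eqref{smoothing}, $PSJ\p_tZ$ converges uniformly along a subsequence to a continuous function. Uniform convexity of $\Psi_N$ makes $Z$ converge uniformly to a continuous limit, and by interpolation its time derivatives converge too. The limit gives a solution of \eqref{integral}. If all time derivatives of $q$ are $C^r$ in $z$, then \eqref{smoothing} and the implicit function theorem show that they are $C^{r+1}$. Hence $q$ is smooth.

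Finally, the difference $Z$ of two smooth solutions of \eqref{integral} satisfies $\tilde AZ=SJ\p_tZ$, with $\tilde A$ smooth, symmetric and positive definite. Then $\langle\tilde AZ,\p_tZ\rangle=0$, and Gronwall's inequality gives uniqueness. Strict nestedness is an open condition.
\end{proof}

\begin{remark}[The linearized flow]\label{R:linear}
Linearizing \eqref{flow} about a smooth solution replaces $\hat H$ by a positive definite quadratic form. Then $Q_j$ is affine in $Z,\dots,Z_{j-1}$, and Step 3 needs no a priori bounds. So the linearized equation has smooth solutions, forward and backward in time, on the whole interval where the given solution is defined.
\end{remark}

\section{Examples}\label{S:examples}

Before turning to stability we make the law of motion explicit in two domains.\begin{example}[The ball]
Let $X$ be the unit ball, and let heights range over $[-1,1]$ with $g=\frac34(1-z^2)$. Then $k=z|p|$ and $h=\frac3{16}(1-z^2)^2|p|$, so $\cL$ is a weighted Euclidean length. Equation \eqref{flow} reads
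\[
\p_t\Gamma=e_3\times\Big(\Gamma+\frac{1-z^2}4\,\p_z\mathbf T-z\mathbf T\Big).
\]
The Frenet formulas show that $e_3\times\p_z\mathbf T$ differs from $\kappa\mathbf B$ by a tangent vector. Removing the rigid rotation gives \eqref{ball}. Strict nestedness amounts to $\kappa|\Gamma'|\sqrt{1-z^2}<1$.

The curvature enters because converging normal planes shift the barycentre of a section by the curvature times a variance. The same effect is familiar from the theory of principal curves \cite{DS}.
\end{example}

\begin{example}[The cylinder]\label{E:cylinder}
Let $X=\{|w|<r\}\times(-\frac12,\frac12)$ and $g=1$. This domain lies outside our standing hypotheses, but everything is explicit. For planes which do not cut the lids, $k=z-\frac12$ and $h=\frac18r^2|q|^2+\frac12z(1-z)$. The caps increase if $\gamma'=0$ at both ends and $r|\gamma''|<1$. Identifying $J$ with multiplication by $i$, equation \eqref{flow} becomes the linear Schr\"odinger equation
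\[
\p_t\gamma=i\big(\gamma+\tfrac14r^2\gamma''\big).
\]
Let $c_n$ be rapidly decreasing, with $r\pi^2\sum n^2|c_n|<1$. Then
\[
\gamma=\sum_{n\ge0}c_n\,e^{i(1-n^2\pi^2r^2/4)t}\cos n\pi z
\]
is strictly nested for all time. Since Proposition \ref{P:length} and Theorem \ref{T:law}(a) apply unchanged, this gives an infinite-dimensional family of global smooth semigeostrophic flows.
\end{example}

The last example indicates why sheets and horizontal filaments are excluded.

\begin{example}[A vertical sheet]
In the channel $\R\times(-1,1)\times(0,1)$, periodic in $x_1$, consider the sheet $(a+\alpha(a),\eta(a),z)$ with mass uniform in $(a,z)\in\R\times(0,1)$. Put $q=\eta'/(1+\alpha')$. In the nested regime the fibres are the horizontal segments $x_1=a-qx_2$, with barycentres $(a+qq'/3,-q'/3,z)$. Hence
\[
\p_t\alpha=-\eta-q'/3,\qquad \p_t\eta=\alpha-qq'/3 .
\]
Linearizing at the flat sheet gives $\p_t^2\eta=-\eta-\eta''/3$, so the wavenumber $n$ grows at the unbounded rate $\sqrt{n^2/3-1}$. The horizontal filament $(a+\alpha,\eta,0)$ obeys the same equations.
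\end{example}

\section{Stability of filaments}\label{S:stability}

\begin{theorem}[Thin tubes follow the filament]\label{T:main}
Let $\gamma$ be a smooth solution of \eqref{flow} which is strictly nested for all $t\in[0,T]$, with measures $\bar\nu_t$ and potentials $\bar u_t$. Let $\nu_t$ be any weak solution of \eqref{SG}, with potentials $u_t$, such that
\[
\spt\nu_0\subset B_R(0)\qquad\text{and}\qquad W_1(\nu_0,\bar\nu_0)\le\epsilon .
\]
(a) There is a constant $C$, depending only on $X,g,\gamma,T$ and $R$, such that for $0\le t\le T$,
\[
W_2(\nu_t,\bar\nu_t)^2\le\int_X|Du_t-D\bar u_t|^2d\mu\le C\epsilon .
\]
In particular, $\bar\nu_t$ is the only weak solution on $[0,T]$ starting from $\bar\nu_0$.

(b) For each $\phi\in C^\infty(\R^3)$ and $t\in[0,T]$ we have $|\int\phi\,d(\nu_t-\bar\nu_t)|\le C'\epsilon$, where $C'$ depends also on $\phi$ and $t$.
\end{theorem}

The theorem covers smooth tubes, such as those with $u_0=\bar u_0+\epsilon|x|^2$. It also covers approximations by $N$ atoms, for which one can take $\epsilon\lesssim1/N$, and so it gives a rate for the particle method of \cite{CP,BEPW}. Both exponents are optimal already at $t=0$, as one sees by moving a mass $\epsilon$ a unit distance away from the curve.

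Our strategy is to subtract from $MK(\nu_t)$ its linear approximation at the filament. By conservation of energy, the time derivative of the remainder consists of second-order errors. We must bound these by the remainder itself, and Proposition \ref{P:coercive} is the main step in doing so.

\subsection{The modulated energy}

Represent $\nu_t$ by the random path $y_t$ of Lemma \ref{L:paths}. Attach to each path a \emph{label} $z\in[0,1]$, with law $g\,dz$, such that $\E|y_0-\Gamma(0,z)|\le\epsilon$. At a given time, which we suppress, draw the position $x$ from the optimal coupling given $y$, independently of everything else. Write
\[
\delta:=y_h-\gamma(z),\qquad \zeta:=\zeta(x),\qquad \Delta:=|z-\zeta| .
\]
Heights are conserved, so
\begin{equation}\label{split}
Du(x)=y=\Gamma(z)+\delta+(y_3-z)e_3,\qquad \E|y_3-z|\le\epsilon .
\end{equation}
Set
\[
\cE:=MK(\nu)-\cL(\gamma)-\E[b(z)\cdot\delta].
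\]

A \emph{competitor} is any random point $x'$ with law $\mu$. Since $\int\bar u\,d\mu+\int\bar vg=\cL$, its \emph{gain} is
\[
\cG(x'):=\E\big[(x'-b(z))\cdot\delta-\beta(x',z)\big]
=\E[x'\cdot y]-\cL(\gamma)-\E[b(z)\cdot\delta]+O(\epsilon).
\]
Thus $\cG(x')\le\cE+C\epsilon$, while $\cG(x)\ge\cE-C\epsilon$. A competitor drawn from $\mu_z$, independently of everything else, has gain zero. Hence $\cE\ge-C\epsilon$. We may therefore fix $C_0$ so that
\[
\cD:=\cE+\E|\delta|^2+C_0\epsilon
\]
satisfies, for every competitor $x'$,
\begin{equation}\label{optimal}
\cG(x')\le\cD,\qquad \E|\delta|^2+\epsilon\le\cD,\qquad \cG(x)\ge-C\epsilon .
\end{equation}

For a random horizontal vector $W$, define
\[
\|W\|_*:=\sup\Big\{\E[W\cdot\xi(z)]\ \Big|\ \xi\in C^1([0,1];\R^2),\ \int_0^1(\rho^2|\xi'|^2+|\xi|^2)\le1\Big\}.
\]
The next lemma is proved by finding competitors whose mean displacement from $b(z)$ is a small multiple of $W$.

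\begin{lemma}[Competitors with prescribed drift]\label{L:drift}
If $|W|\le\sqrt{\rho(z)}$, then $\E[W\cdot\delta]\lesssim\cD+\|W\|_*^2$.
\end{lemma}

\begin{proof}
Let $\overline W(z)=\E[W\mid z]$ and $a=\E W/\E\rho(z)$, and put $W^\circ=\overline W-a\rho$. We treat separately the three parts of
\[
W=a\rho(z)+\big(W-\overline W(z)\big)+W^\circ(z).
\]
Testing with constant $\xi$ gives $|a|\lesssim\|W\|_*\lesssim1$. So the first part contributes at most $C(\|W\|_*^2+\E|\delta|^2)$. Below, $\lambda>0$ is a small fixed constant.

\emph{Rearranging within sections.} The covariance $\Sigma_s$ of $w$ under $\mu_s$ is comparable to $\rho(s)I$, by \eqref{round}. Draw $x'$ with density
\[
1+\lambda\,\Sigma_z^{-1}\big(W-\overline W(z)\big)\cdot\big(w'-b_h(z)\big)
\]
with respect to $\mu_z$. This density is positive, and its conditional mean given $z$ is one. So $x'$ is a competitor. It has $\beta(x',z)=0$, whence $\lambda\,\E[(W-\overline W)\cdot\delta]=\cG(x')\le\cD$.

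\emph{Tilting the sections.} Let $M(s)=\int_0^sgW^\circ$. It vanishes at both ends, with $|M'|\lesssim\rho^{3/2}$ and $|M|\lesssim\rho^{5/2}$. Since $\int M\cdot\xi'=-\E[W^\circ\cdot\xi]$, duality and \eqref{hardy} give
\begin{equation}\label{Mbound}
\int_0^1|M|^2\rho^{-2}ds\lesssim\|W\|_*^2 .
\end{equation}
Using Lemma \ref{L:caps}, define new slopes $q(s)$ by
\[
D_qH(s,q)=D_qH(s,\gamma')-\lambda M\rho^{-2}.
\]
Then $|q-\gamma'|\lesssim\lambda|M|\rho^{-2}\lesssim\lambda$ and $|q'-\gamma''|\lesssim\lambda\rho^{-1/2}$. The sections have diameter $\lesssim\rho^{1/2}$. So the minimum of the speed \eqref{speed} over a section changes by $O(\lambda)$, and the new caps still increase.

Given $z$, draw $x'$ from the conditional law of $\mu$ on the new section with index $z$. By \eqref{dupin} and \eqref{bary}, its horizontal mean is $b_h(z)+\lambda W^\circ(z)$. By \eqref{layer} and \eqref{dupin},
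\begin{align*}
\E\beta(x',z)&=\int_0^1\Gamma'\cdot\big(m(s,q)-m(s,\gamma')\big)ds\\
&=\int_0^1\big(h(s,\gamma')-h(s,q)-D_qh(s,q)\cdot(\gamma'-q)\big)ds
\lesssim\lambda^2\int_0^1|M|^2\rho^{-2}ds .
\end{align*}
Now \eqref{optimal} and \eqref{Mbound} give $\lambda\,\E[W^\circ\cdot\delta]\le\cD+C\|W\|_*^2$.
\end{proof}

\begin{proposition}[Particles stay near their own section]\label{P:coercive}
We have $\E\Delta^2\lesssim\cD$.
\end{proposition}

\begin{proof}
By \eqref{beta} and the last inequality of \eqref{optimal},
\begin{equation}\label{start}
\E\Delta^2\lesssim\E[(x-b(z))\cdot\delta]+C\epsilon .
\end{equation}
We would like to apply Lemma \ref{L:drift} to a small multiple of $(x-b(z))_h$. This fails for particles with labels near an end which have travelled far from it. So let $\eta>0$ be small. Call a particle \emph{far} if $\rho(z)<\eta^2\Delta$, and \emph{near} otherwise. Implicit constants below do not depend on $\eta$.

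\emph{Step 1: near particles.} Set $W_0=(x-b(z))_h1_{near}$. We claim
\begin{equation}\label{W0}
\|W_0\|_*^2\lesssim\E\Delta^2 .
\end{equation}
For $\xi$ as in the definition of the norm, write
\[
(x-b(z))\cdot\xi(z)=(x-b(\zeta))\cdot\xi(\zeta)+(x-b(\zeta))\cdot(\xi(z)-\xi(\zeta))+(b(\zeta)-b(z))\cdot\xi(z).
\]
The first term has mean zero, so it suffices to bound it on the far particles. For these $\rho(\zeta)\le2\Delta$, and the term is $O(\Delta|\xi(\zeta)|\rho(\zeta)^{-1/2})$. Since $\E[|\xi(\zeta)|^2/\rho(\zeta)]\lesssim\int|\xi|^2\le1$, it contributes $O((\E\Delta^2)^{1/2})$. So does the third term, because $b$ is Lipschitz.

For the second term, let $A_s$ be the event that $s$ lies between $z$ and $\zeta$. Put $a_s=\E[|s-\zeta|1_{A_s}]$, so that $\int a_s\,ds=\frac12\E\Delta^2$. Both $z$ and $\zeta$ have density $g$. Therefore
\[
\Prob[A_s]\lesssim\rho(s)^2,\qquad\text{and}\qquad \Prob[A_s]\lesssim\tau\rho(s)+a_s/\tau\quad\text{for }0<\tau\le\rho(s).
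\]
Use the first bound if $a_s>\rho(s)^3$, and optimize the second otherwise. This gives $\Prob[A_s]^2\lesssim\rho(s)a_s$. Since $\rho(\zeta)\le\rho(s)+|s-\zeta|$, we obtain
\[
\E\big[\sqrt{\rho(\zeta)}\,1_{A_s}\big]\le\sqrt{\rho(s)}\,\Prob[A_s]+\sqrt{a_s\Prob[A_s]}\lesssim\rho(s)\sqrt{a_s}.
\]
The second term thus contributes at most $C\int|\xi'|\rho\sqrt{a_s}\,ds\lesssim(\E\Delta^2)^{1/2}$. This proves \eqref{W0}.

By \eqref{reach} we have $|W_0|\lesssim\eta^{-1}\sqrt{\rho(z)}$. Lemma \ref{L:drift} therefore applies to $\eta^2W_0$, and yields
\begin{equation}\label{near}
\E[W_0\cdot\delta]\lesssim\eta^{-2}\cD+\eta^2\,\E\Delta^2 .
\end{equation}

\emph{Step 2: far particles.} The label of a far particle lies within $2\eta^2\Delta$ of an end of $[0,1]$. Choose a level $s$ uniformly among those at distance between $\eta\Delta$ and $2\eta\Delta$ from this end. Then $|s-z|\lesssim\rho(s)\approx\eta\Delta$.

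Let $n$ be the density of the measure $\Prob[\text{far and }s\in\cdot\,]$. A particle which can be assigned the level $s$ has $\rho(z)\lesssim\eta\rho(s)$, and such particles have total mass $\lesssim\eta^2\rho(s)^2$. Hence
\begin{equation}\label{arrivals}
n\lesssim\eta^2g,\qquad \int_0^1\rho^2n\,ds\lesssim\eta^2\,\E\Delta^2 .
\end{equation}

Let $e=\delta/|\delta|$, with $e=0$ if $\delta=0$. Let $\mu_s^e$ have density $1+c_0\,e\cdot(w-b_h(s))\rho(s)^{-1/2}$ with respect to $\mu_s$, where the constant $c_0>0$ keeps this density between $0$ and $2$. By \eqref{round}, for some $c_1>0$ and for small $\eta$,
\begin{equation}\label{push}
\int(x'-b(z))\cdot\delta\,d\mu^e_s(x')\ge\big(c_1\sqrt{\rho(s)}-C\rho(s)\big)|\delta|\gtrsim\sqrt{\eta\Delta}\,|\delta| .
\end{equation}

We now move half of each far particle from $\mu_z$ to $\mu^e_s$, and let the particles with label $s$ take the places vacated. Precisely, draw $x'$ from
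\[
\mu_z+\tfrac12\,1_{far}\,(\mu^e_s-\mu_z)
+\frac{n(z)}{2g(z)}\,\hat\E\big[\mu_{\hat z}-\mu_z^{\hat e}\ \big|\ \text{far},\ \hat s=z\big],
\]
where the hats and the conditioning refer to an independent copy of the particle. This is a probability measure, because $n\le g/2$ for small $\eta$. The means of the last two terms cancel, so $x'$ is a competitor.

Every exchange is between levels at distance $O(\eta\Delta)$, where $\Delta$ belongs to the far particle involved. Hence $\E\beta(x',z)\lesssim\eta^2\E\Delta^2$. The last term shifts the horizontal mean of $x'$ by a vector $W_1(z)$ with $|W_1|\lesssim\sqrt\rho\,n/g$. By \eqref{arrivals}, $|W_1|\le\sqrt\rho$ and
\[
\|W_1\|_*^2\le\int g^2|W_1|^2\lesssim\int\rho n^2\lesssim\int\rho^2n\lesssim\eta^2\,\E\Delta^2 .
\]
Lemma \ref{L:drift} gives $-\E[W_1\cdot\delta]\lesssim\cD+\eta^2\E\Delta^2$. Inserting these bounds and \eqref{push} into $\cG(x')\le\cD$, we find
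\begin{equation}\label{far}
\E\big[1_{far}\sqrt\Delta\,|\delta|\big]\lesssim\eta^{-1/2}\cD+\eta^{3/2}\,\E\Delta^2 .
\end{equation}

Far particles satisfy $|x-b(z)|\lesssim\sqrt\Delta$, by \eqref{reach}. So \eqref{start}, \eqref{near} and \eqref{far} give $\E\Delta^2\lesssim\eta^{-2}\cD+\eta^{3/2}\E\Delta^2$. It remains to fix $\eta$ small.
\end{proof}

\subsection{Second-order errors}

We next realize any variation of the filament by an incompressible motion of its sections.

\begin{lemma}[A velocity field carrying the sections]\label{L:velocity}
Let a strictly nested $\gamma$ depend smoothly on a parameter, and let a dot denote the derivative in this parameter. There is a bounded vector field $U$ on $\oX$, tangent to $\p X$, with the following properties.
\begin{itemize}
\item[(i)] $\int U\cdot D\psi\,d\mu=0$ for all Lipschitz $\psi$.
\item[(ii)] $\int U\,d\mu_s=\dot b(s)$, and $|U-\dot b(s)|\lesssim\sqrt{\rho(s)}$ on the section $\zeta=s$.
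\item[(iii)] $\dot\beta(x,z)=U(x)\cdot(\Gamma(z)-D\bar u(x))+O(|z-\zeta(x)|^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $0<s<1$. Let $\mathbf n$ be the outer normal of $\p\Omega_s$ and $\omega$ its normal velocity. The Neumann problem
\[
\dv(VD\chi)=-\dot V-\dot b_h\cdot D_wV\ \text{ in }\Omega_s,\qquad
\mathbf n\cdot D\chi=\omega-\mathbf n\cdot\dot b_h\ \text{ on }\p\Omega_s
\]
is solvable, because $\int_{\Omega_s}V\,dw=|X|g(s)$ does not depend on the parameter. The smooth functions $b_h$ and $c$ agree at both ends, so $\dot b_h-\dot c=O(\rho)$. By Lemma \ref{L:caps}, dividing lengths by $\sqrt\rho$ and $\chi$ by $\rho$ produces a problem with uniformly smooth data on a uniformly smooth domain. Schauder estimates then give $|D\chi|\lesssim\sqrt\rho$.

Set $U_h=\dot b_h+D\chi$, and define $U_3$ by
\begin{equation}\label{stay}
U\cdot\Gamma'(s)=\dot k(s)-\dot\gamma'(s)\cdot w .
\end{equation}
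By construction, $U$ keeps points in the moving plane and carries the edge of the section to itself. So it is tangent to $\p X$. It also satisfies $\dot V+\dv(VU_h)=0$. Thus the derivative of $\int\psi\,d\mu_s$ in the parameter is $\int U\cdot D\psi\,d\mu_s$ for smooth $\psi$.

Integrating against $g\,ds$ proves (i), since $\mu$ is fixed. Taking $\psi$ linear and using \eqref{stay} proves (ii). The sections $s=0,1$ are the points $b(s)\in\p X$. There we set $U=\dot b$, which is tangent and satisfies \eqref{stay}.

Finally, \eqref{beta} and \eqref{stay} give
\[
\dot\beta=\int_\zeta^z(\dot k-\dot\gamma'\cdot w)\,ds=(z-\zeta)\,U\cdot\Gamma'(\zeta)+O(|z-\zeta|^2),
\]
which is (iii).
\end{proof}

For $\xi\in C^\infty([0,1];\R^2)$, let $\dot b_\xi$ denote the derivative of $b$ along $\gamma+\tau\xi$ at $\tau=0$.

\begin{proposition}[The modulated energy controls the errors]\label{P:errors}
With a constant depending on finitely many derivatives of $\xi$,
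\[
\big|\E[(x-b(z))\cdot J\delta]\big|+\big|\E[\xi(z)\cdot(x-b(z))-\dot b_\xi(z)\cdot\delta]\big|\lesssim\cD .
\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{meanzero}
|\E[N(x)\cdot\delta]|\lesssim\cD
\end{equation}
for each horizontal field $N$ with $|N|\lesssim\sqrt{\rho(\zeta)}$ and $\int N\,d\mu_s=0$ for all $s$.

Let $\varphi_s(w)$ be the restriction of $u-\bar u$ to the section $\zeta=s$. It is convex, since $\bar u$ is affine there. By \eqref{split},
\begin{equation}\label{tangential}
D\varphi_\zeta(w)=y_h-\gamma(\zeta)-\gamma'(\zeta)(y_3-\zeta)=\delta+O(\Delta^2+|y_3-z|).
\end{equation}
We claim that every convex Lipschitz $\varphi$ on $\Omega_s$ satisfies
\begin{equation}\label{convex}
\Big|\int N\cdot D\varphi\,d\mu_s\Big|\lesssim\int(w-b_h)\cdot D\varphi\,d\mu_s .
\end{equation}
Neither side changes when an affine function is added to $\varphi$, so we may assume $\varphi\ge0=\varphi(b_h)$. Choose $r\approx\sqrt{\rho(s)}$ with $B_{2r}(b_h)\subset\Omega_s$. For $w'\in B_r(b_h)$, convexity gives $D\varphi(w)\cdot(w'-w)\le\varphi(w')$. Hence
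\[
r|D\varphi(w)|\le(w-b_h)\cdot D\varphi(w)+\sup_{B_r(b_h)}\varphi .
\]
By Jensen's inequality the supremum is $\lesssim\int\varphi\,d\mu_s$, and $\varphi\le(w-b_h)\cdot D\varphi$. This proves \eqref{convex}.

Proposition \ref{P:coercive} and \eqref{optimal} show that $\E[\Delta^2+\Delta|\delta|+|y_3-z|]\lesssim\cD$. So \eqref{tangential} and \eqref{convex} give
\[
|\E[N\cdot\delta]|\lesssim\E[(x-b(\zeta))\cdot\delta]+C\cD\le\cG(x)+\E\beta(x,z)+C\cD\lesssim\cD .
\]
This is \eqref{meanzero}. The choice $N=J(x-b(\zeta))$ bounds the first term of the proposition.

For the second term, apply Lemma \ref{L:velocity} to $\gamma+\tau\xi$. For a fixed coupling we have $\E\beta=\cL-\E[x\cdot\Gamma(z)]$. Also $\dot\cL=\int D_qh\cdot\xi'=\E[b(z)\cdot\xi(z)]$. Using (iii), \eqref{split} and then (i), we find
\begin{align*}
\E[\xi(z)\cdot(x-b(z))]=-\E\dot\beta
&=\E[U(x)\cdot\delta]-\int U\cdot D(u-\bar u)\,d\mu+O(\cD)\\
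&=\E[U(x)\cdot\delta]+O(\cD).
\end{align*}
By (ii), we conclude using \eqref{meanzero} with $N=(U-\dot b_\xi(\zeta))_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
(a) Write $b=b(t,z)$. Lemma \ref{L:paths} and $\p_t\gamma=J(\Gamma-b)$ give
\begin{equation}\label{deltadot}
\frac{d\delta}{dt}=J\big(\delta-(\bar x-b)\big).
\end{equation}
Inside expectations which are linear in $\bar x$, we may replace $\bar x$ by $x$. By \eqref{energy}, $MK(\nu_t)$ has derivative $\E[x\cdot J(\gamma+\delta)]$, while $\cL$ has derivative $\E[b\cdot J\gamma]$. Therefore, for a.e.\ $t$,
\begin{align*}
\frac{d\cE}{dt}&=\E\big[\p_t\gamma\cdot(x-b)-\p_tb\cdot\delta\big]+\E[(x-b)\cdot J\delta],\\
\frac d{dt}\E|\delta|^2&=2\,\E[(x-b)\cdot J\delta].
\end{align*}
Proposition \ref{P:errors} with $\xi=\p_t\gamma$ shows that the Lipschitz function $\cD$ satisfies $d\cD/dt\lesssim\cD$.

Initially $\cD\lesssim\epsilon$, since $MK$ is Lipschitz for $W_1$, and since $\delta$ is bounded with $\E|\delta|\lesssim\epsilon$. Thus $\cD\lesssim\epsilon$ on $[0,T]$. By \eqref{split} and Proposition \ref{P:coercive},
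\[
\int|Du-D\bar u|^2d\mu=\E|y-\Gamma(\zeta)|^2\lesssim\E\big[|\delta|^2+\Delta^2+|y_3-z|^2\big]\lesssim\epsilon .
\]

(b) Fix $t_1\le T$. By Remark \ref{R:linear}, there is a smooth solution of $\p_t\xi=J(\xi-\dot b_\xi)$ on $[0,t_1]$ with $J\xi=(D\phi)_h(\Gamma)$ at time $t_1$. By \eqref{deltadot} and Proposition \ref{P:errors},
\[
\frac d{dt}\E[J\xi\cdot\delta]=\E\big[\dot b_\xi\cdot\delta-\xi\cdot(x-b)\big]=O(\epsilon).
\]
Hence $\E[D\phi(\Gamma(z))\cdot\delta]=O(\epsilon)$ at time $t_1$. The remaining terms in the Taylor expansion of $\E[\phi(y)-\phi(\Gamma(z))]$ are $O(\E|\delta|^2+\epsilon)=O(\epsilon)$.
\end{proof}

\begin{remark}[Global stability in the cylinder]
The proof of (a) applies to the solutions of Example \ref{E:cylinder}, with $\rho$ replaced by $1$. Properties \eqref{hardy}, \eqref{beta} and \eqref{round} are immediate there, and no particle is far. The tilted planes of Lemma \ref{L:drift} are horizontal at $s=0,1$ and increase with $s$, so they do not cut the lids. The constant in Gronwall's inequality is uniform in time. Hence $\int|Du_t-D\bar u_t|^2d\mu\le Ce^{Ct}\epsilon$ for all $t\ge0$.
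\end{remark}

\section{Confinement of the support}\label{S:support}

Theorem \ref{T:main} still allows a small amount of mass to leave the tube. We now exclude this. The passage from concentration in mean to confinement of the support follows the pattern set by Marchioro and Pulvirenti \cite{MP} for planar vortices.

\begin{theorem}[No particle escapes]\label{T:support}
In addition to the hypotheses of Theorem \ref{T:main}, assume that $\spt\nu_0$ lies within distance $\epsilon\le1$ of the curve $\Gamma(0,\cdot)$. Then $\spt\nu_t$ lies within distance $C\epsilon^{1/12}$ of the curve $\Gamma(t,\cdot)$ for all $t\in[0,T]$.
\end{theorem}

\begin{proof}
The gradients $Du_t$ are uniformly bounded. So Theorem \ref{T:main}(a) gives $\|D(u-\bar u)\|_{L^4}\lesssim\epsilon^{1/4}$. By Morrey's inequality we may normalize $u$ so that $|u-\bar u|\lesssim\epsilon^{1/4}$ on $\oX$.

Fix a typical path $y_t$. This time let $z$ be the point of $[0,1]$ nearest to its height, and put $\delta=y_h-\gamma(t,z)$. Then $|y_3-z|\le\epsilon$, initially $|\delta|\lesssim\epsilon$, and \eqref{deltadot} holds. Consider the concave function
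\[
\Phi(x):=(x-b(z))\cdot\delta-\beta(x,z)
\]
on $\oX$. Let $Q(t)$ be its maximum, attained at $x_*$, and set $\Delta_*=|z-\zeta(x_*)|$. We compare $Q$ with
\[
\psi:=\sqrt{\rho(z)}\,|\delta|+|\delta|^{4/3}.
\]

By \eqref{beta}, \eqref{reach} and Young's inequality, $Q\le C\psi-C^{-1}\Delta_*^2$. Choosing $x$ in the section $z$ gives $Q\gtrsim\sqrt{\rho(z)}|\delta|$, by \eqref{round}. We may also use the section at distance $\sigma=\eta|\delta|^{2/3}$ from $z$ in the direction of $\frac12$, where $\eta$ is a small constant. This gives
\[
Q\ge C^{-1}\sqrt\sigma|\delta|-C\sigma|\delta|-C\sigma^2\gtrsim|\delta|^{4/3}.
\]
Together these bounds show
\begin{equation}\label{Q}
Q\approx\psi,\qquad \Delta_*^2+\big(\sqrt{\rho(z)}+\sqrt{\Delta_*}\big)|\delta|\lesssim\psi .
\end{equation}

Suppose $\delta\ne0$. The gradient $D\Phi(x_*)=\delta+\Gamma(z)-\Gamma(\zeta(x_*))$ has length $\gtrsim|\delta|$, as its vertical component is $\pm\Delta_*$. So $x_*\in\p X$, and this gradient is an outer normal.

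The point $\bar x=\bar x_t(y_t)$ maximizes $x\cdot y-u(x)$ on $\oX$, being an average of maximizers of a concave function. Hence it maximizes $\Phi$ up to an error $O(\epsilon^{1/4})$. Concavity of $\Phi$ and uniform convexity of $X$ now give
\[
|\delta|\,|\bar x-x_*|^2\lesssim D\Phi(x_*)\cdot(x_*-\bar x)\le\Phi(x_*)-\Phi(\bar x)\lesssim\epsilon^{1/4}.
\]
Thus $|\bar x-x_*|\lesssim|\delta|$ whenever $|\delta|\ge\epsilon^{1/12}$.

The function $Q$ is Lipschitz, and $dQ/dt=\p_t\Phi(x_*)$ for a.e.\ $t$. Apply Lemma \ref{L:velocity} with time as the parameter. Since $U(x_*)\cdot D\Phi(x_*)=0$, part (iii) gives $-\p_t\beta(x_*,z)=U(x_*)\cdot\delta+O(\Delta_*^2)$. Using \eqref{deltadot} and the antisymmetry of $J$, we get
\[
\frac{dQ}{dt}=(x_*-b(z))\cdot J\big(\delta-(\bar x-x_*)\big)+\big(U(x_*)-\p_tb(z)\big)\cdot\delta+O(\Delta_*^2).
\]
By \eqref{reach}, Lemma \ref{L:velocity}(ii) and \eqref{Q}, it follows that $dQ/dt\lesssim Q$ whenever $|\delta|\ge\epsilon^{1/12}$.

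On any time interval where $|\delta|\ge\epsilon^{1/12}$, the quantity $\psi$ therefore grows by a bounded factor at most. The same is true of $|\delta|$, because $z$ is fixed and $\psi/|\delta|$ increases with $|\delta|$. Hence $|\delta|\lesssim\epsilon^{1/12}$ on $[0,T]$.
\end{proof}

\appendix

\section{Continuity of the optimal map forces nestedness}

Here we return to the general setting of \cite{CMP}. Let $X\subset\R^m$ be open and connected, and let $Y\subset\R$ be a bounded open interval. Let $\mu$ and $\nu$ have positive densities on them. Let the surplus $s\in C^2(\oX\times\overline Y)$ be bounded together with its derivatives, with $D_xs_y\neq0$.

Write $X(y,k)=\{x\in X\mid s_y(x,y)=k\}$, and define $X_<$, $X_\le$, $X_>$ and $X_\ge$ similarly. A unique continuous function $k(y)$ satisfies $\mu[X_\le(y,k(y))]=\nu[(-\infty,y)]$. The model is \emph{nested} if $X_\le(y,k(y))\subset X_<(y',k(y'))$ whenever $y<y'$.

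By \cite[\S4]{CMP}, nested models have continuous optimal maps. McCann and Pass \cite{McP} proved a converse when the level sets are connected and both potentials are $C^2$, and they showed that connectedness cannot be dropped. The smoothness hypothesis can be.

\begin{proposition}[Necessity of nestedness]
If each non-empty $X(y,k)$ is connected and some optimal map $F:X\to\overline Y$ is continuous, then the model is nested.
\end{proposition}

\begin{proof}
Let $(u,v)$ be continuous dual optimizers, with $v$ Lipschitz. By continuity, $u(x)+v(F(x))=s(x,F(x))$ throughout $X$. Fix $y\in Y$ at which $v$ is differentiable. Then $F^{-1}(y)$ is contained in the hypersurface $\Sigma=X(y,v'(y))$. The function $F-y$ takes both signs, so $\Sigma$ is non-empty.

Each component of $X_<(y,v'(y))$ borders a non-empty subset of $\Sigma$ which is both open and closed. So there is only one component, and the same holds for $X_>(y,v'(y))$. Hence $F-y$ has constant and opposite signs on the two sides of $\Sigma$, and it vanishes on $\Sigma$.

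To identify the signs, take $x\in\Sigma$ and $x_\pm=x\pm\tau D_xs_y(x,y)$. For all small $\tau>0$, the function $s(x_+,\cdot)-s(x_-,\cdot)$ increases strictly on a fixed neighbourhood of $y$. By optimality, its value at $F(x_+)$ is at least its value at $F(x_-)$. So $F(x_+)\ge F(x_-)$. Thus $X_<(y,v'(y))=\{F<y\}$ and $X_>(y,v'(y))=\{F>y\}$, whence $v'(y)=k(y)$.

Such $y$ are dense, and $k$ and $F$ are continuous. Taking limits and closures gives $X_\le(y,k(y))\subset\{F\le y\}$ and $X_\ge(y,k(y))\subset\{F\ge y\}$ for all $y\in Y$. This implies nestedness.
\end{proof}

For a filament in a convex domain, the level sets are plane sections, so they are connected. A filament is therefore nested precisely when its wind and temperature are continuous in $X$.

\begin{thebibliography}{99}

\bibitem{ACDF} Luigi Ambrosio, Maria Colombo, Guido De Philippis and Alessio Figalli. A global existence result for the semigeostrophic equations in three dimensional convex domains. \emph{Discrete Contin. Dyn. Syst.}, 34:1251--1268, 2014.

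\bibitem{AG} Luigi Ambrosio and Wilfrid Gangbo. Hamiltonian ODEs in the Wasserstein space of probability measures. \emph{Comm. Pure Appl. Math.}, 61:18--53, 2008.

\bibitem{AGS} Luigi Ambrosio, Nicola Gigli and Giuseppe Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, Basel, 2005.

\bibitem{BB} Jean-David Benamou and Yann Brenier. Weak existence for the semigeostrophic equations formulated as a coupled Monge-Amp\`ere/transport problem. \emph{SIAM J. Appl. Math.}, 58:1450--1461, 1998.

\bibitem{BEPW} David P Bourne, Charlie P Egan, Beatrice Pelloni and Mark Wilkinson. Semi-discrete optimal transport methods for the semi-geostrophic equations. \emph{Calc. Var. Partial Differential Equations}, 61:39, 2022.

\bibitem{Brenier91} Yann Brenier. Polar factorization and monotone rearrangement of vector-valued functions. \emph{Comm. Pure Appl. Math.}, 44:375--417, 1991.

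\bibitem{Brenier00} Yann Brenier. Convergence of the Vlasov-Poisson system to the incompressible Euler equations. \emph{Comm. Partial Differential Equations}, 25:737--754, 2000.

\bibitem{CMP} Pierre-Andr\'e Chiappori, Robert J McCann and Brendan Pass. Multi- to one-dimensional transportation. arXiv:1510.00717. Published in \emph{Comm. Pure Appl. Math.}, 70:2405--2444, 2017.

\bibitem{CGLWZ} Guoqing Cui, Chong Gu, Nam Q Le, Ling Wang and Bin Zhou. Global H\"older estimates for linearized Monge-Amp\`ere equations in divergence form with applications to dual semigeostrophic equations and periodic homogenization. arXiv:2610.02071, 2026.

\bibitem{Cullen} Michael JP Cullen. \emph{A Mathematical Theory of Large-Scale Atmosphere/Ocean Flow}. Imperial College Press, London, 2006.

\bibitem{CP} Michael JP Cullen and R James Purser. An extended Lagrangian theory of semi-geostrophic frontogenesis. \emph{J. Atmos. Sci.}, 41:1477--1497, 1984.

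\bibitem{DaRios} Luigi Sante Da Rios. Sul moto d'un liquido indefinito con un filetto vorticoso di forma qualunque. \emph{Rend. Circ. Mat. Palermo}, 22:117--135, 1906.

\bibitem{Dafermos} Constantine M Dafermos. The second law of thermodynamics and stability. \emph{Arch. Rational Mech. Anal.}, 70:167--179, 1979.

\bibitem{DH} Constantine M Dafermos and William J Hrusa. Energy methods for quasilinear hyperbolic initial-boundary value problems. Applications to elastodynamics. \emph{Arch. Rational Mech. Anal.}, 87:267--292, 1985.

\bibitem{DDMW} Juan D\'avila, Manuel del Pino, Monica Musso and Juncheng Wei. Travelling helices and the vortex filament conjecture in the incompressible Euler equations. \emph{Calc. Var. Partial Differential Equations}, 61:119, 2022.

\bibitem{DS} Tom Duchamp and Werner Stuetzle. Extremal properties of principal curves in the plane. \emph{Ann. Statist.}, 24:1511--1520, 1996.

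\bibitem{Dupin} Charles Dupin. \emph{Applications de g\'eom\'etrie et de m\'echanique}. Bachelier, Paris, 1822.

\bibitem{FT15} Mikhail Feldman and Adrian Tudorascu. On the semi-geostrophic system in physical space with general initial data. \emph{Arch. Rational Mech. Anal.}, 218:527--551, 2015.

\bibitem{FT17} Mikhail Feldman and Adrian Tudorascu. The semi-geostrophic system: weak-strong uniqueness under uniform convexity. \emph{Calc. Var. Partial Differential Equations}, 56:158, 2017.

\bibitem{Hoskins} Brian J Hoskins. The geostrophic momentum approximation and the semi-geostrophic equations. \emph{J. Atmos. Sci.}, 32:233--242, 1975.

\bibitem{JSeis} Robert L Jerrard and Christian Seis. On the vortex filament conjecture for Euler flows. \emph{Arch. Rational Mech. Anal.}, 224:135--172, 2017.

\bibitem{JSmets} Robert L Jerrard and Didier Smets. On the motion of a curve by its binormal curvature. \emph{J. Eur. Math. Soc.}, 17:1487--1515, 2015.

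\bibitem{KM} Gleb Koshevoy and Karl Mosler. Lift zonoids, random convex hulls and the variability of random vectors. \emph{Bernoulli}, 4:377--399, 1998.

\bibitem{Loeper} Gr\'egoire Loeper. A fully nonlinear version of the incompressible Euler equations: the semigeostrophic system. \emph{SIAM J. Math. Anal.}, 38:795--823, 2006.

\bibitem{MP} Carlo Marchioro and Mario Pulvirenti. Vortices and localization in Euler flows. \emph{Comm. Math. Phys.}, 154:49--61, 1993.

\bibitem{McP} Robert J McCann and Brendan Pass. Optimal transportation between unequal dimensions. \emph{Arch. Rational Mech. Anal.}, 238:1475--1520, 2020.

\end{thebibliography}

\end{document}
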